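\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\bC}{{\bf C}}
\newcommand{\bR}{{\bf R}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cG}{{\cal G}}
\newcommand{\Vol}{{\rm Vol}}
\newcommand{\Riem}{{\rm Riem}}
\newcommand{\Ric}{{\rm Ric}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\dbd}{\sqrt{-1}\,\partial\overline{\partial}}
\newcommand{\oB}{\overline{B}}
\newcommand{\oD}{\overline{D}}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\begin{document}

\title{Volume estimates for K\"ahler threefolds without a bound on the Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This paper concerns the size of the region in a K\"ahler manifold where the curvature is large. For a compact Riemannian manifold $M$ and $r>0$, let $Z_r$ be the $r$-neighbourhood of the set where $|\Riem|\geq r^{-2}$, and put
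$$E(M)=\int_M|\Riem|^2 .$$
For a K\"ahler metric of constant scalar curvature, $E(M)$ depends only on the Chern classes and the K\"ahler class \cite{Ca}. Chen and Donaldson \cite{CD1} proved that a K\"ahler-Einstein threefold with $\Ric\geq 0$ and $\Vol(M)\geq\kappa\,{\rm Diam}(M)^6$ satisfies
\begin{equation}\label{old}
\Vol(Z_r)\leq C(\kappa)\left(E(M)r^4+b_2(M)r^6\right).
\end{equation}
They asked whether there is an estimate of this kind for constant scalar curvature and extremal metrics, perhaps under a bound on the Sobolev constant (\cite{CD1}, Section 4, item 4). The difficulty is that the Ricci curvature is then controlled only in $L^2$, below the critical exponent $3$, so the Cheeger--Colding theory does not apply.

We obtain such an estimate for polarised threefolds. Let $(M,\omega)$ be a compact connected K\"ahler manifold of complex dimension $3$ with scalar curvature $S$. We assume, for some $A\geq1$:
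\begin{itemize}
\item[(H1)] $[\omega]=2\pi c_1(L)$ for a holomorphic line bundle $L$;
\item[(H2)] $|S|+|\nabla S|\leq A$;
\item[(H3)] $A^{-1}r^6\leq\Vol(B)\leq Ar^6$ for each ball $B$ of radius $r\leq1$;
\item[(H4)] $\int_B|f-f_B|^2\leq Ar^2\int_B|\nabla f|^2$ on the same balls, where $f_B$ is the mean of $f$.
\end{itemize}
The last two conditions serve as the non-collapsing hypothesis. They involve no curvature, and up to a change of $A$ they hold for any uniformly equivalent metric. Our main result is as follows.

\begin{thm}
Under {\rm (H1)--(H4)} there is a constant $C$, depending only on $A$, such that for all $r\leq1/8$
$$\Vol(Z_r)\leq C\,E(M)\,r^4 .$$
\end{thm}

Thus both the Einstein equation and the Betti number can be removed from (\ref{old}) when the class is integral. The metrics in (\ref{old}) with integral class satisfy (H1)--(H4) with $A=A(\kappa)$, by the theorems of Myers, Bishop--Gromov and Buser. This includes the Fano case, which was the main concern of \cite{CD1}.

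Without (H1) some term of order $r^6$ is needed. For Einstein metrics we show that its coefficient is independent of the topology.

\begin{thm}
Let $M$ be a compact K\"ahler-Einstein manifold of complex dimension $n\geq3$, in any K\"ahler class, with $\Ric\geq0$, diameter $D$ and $\Vol(M)\geq\kappa D^{2n}$. Then for all $r>0$
$$\Vol(Z_r)\leq C(n,\kappa)\left(E(M)r^4+D^{2n-6}r^6\right).$$
\end{thm}

For $n=3$ this is (\ref{old}) with $b_2(M)$ replaced by $1$. Theorem 2 is a short deduction from the modern theory of Einstein manifolds. The work in this paper lies in Theorem 1, which comes from the following small energy theorem.

\begin{thm}
Under {\rm (H1)--(H4)} there is a $\delta>0$, depending only on $A$, such that if $s\leq1$ and
$$s^{-2}\int_{B(x,s)}|\Riem|^2<\delta$$
then $|\Riem|\leq16s^{-2}$ on $B(x,s/4)$.
\end{thm}

We prove Theorem 3 in Section 2, by contradiction. Suitable counterexamples converge to a flat orbifold, away from a set $\Sigma$ of finite area. In the absence of a Ricci bound, $\Sigma$ might contain smooth points of the orbifold. We use the polarisation to show that $\Sigma$ obeys a maximum principle, and hence is a complex curve. This holds at every scale where the energy remains comparably small. A degree argument then follows the curve down to arbitrarily small scales, which is impossible in a smooth manifold. Theorems 1 and 2 are proved in Section 3, and Section 4 contains some remarks.

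There has been much work since \cite{CD1}. Chen and Donaldson \cite{CD2} and Cheeger and Naber \cite{CN1} treated Einstein metrics in all dimensions, and \cite{CD2} has no $b_2$ term for integral classes. After the solution of the codimension four conjecture \cite{CN2}, Jiang and Naber \cite{JN} proved a bound $Cr^4$ for all non-collapsed Einstein manifolds, together with an a priori bound on $E(M)$; see also \cite{CJN}. Theorem 2 uses these results, and sharpens the volume bound when $E(M)$ is small. Huang and Zhang \cite{HZ} relax the Ricci bound in \cite{JN} to an integral bound above the critical exponent, with a regularity hypothesis. For constant scalar curvature the known theory requires control of the curvature in the critical norm. This is automatic for surfaces, studied by Tian and Viaclovsky \cite{TV} and by Zhang and Zhou \cite{ZZ}, who have an $r^4$ volume estimate in that case. In higher dimensions it is an assumption in the work of Chen and Weber \cite{CW}. As far as we know, Theorems 1 and 3 are the first such results beyond surfaces which use only the topological $L^2$ bound on the curvature.

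\section{Proof of Theorem 3}

We write $\Delta=g^{a\bar b}\partial_a\partial_{\bar b}$ and $S={\rm tr}_\omega\Ric$, and $\cH^k$ denotes Hausdorff measure. Two standard facts will be used throughout. First, (H3) and (H4) give a scale-invariant local Sobolev inequality, and hence Moser's mean value and Harnack inequalities \cite{SC}. Second, where the curvature is bounded (H3) bounds the injectivity radius below, and there are holomorphic coordinates of definite size in which the metric is controlled in $C^{1,\alpha}$. In any holomorphic coordinates the function $h=\log\det(g_{a\bar b})$ satisfies
\begin{equation}\label{h}
R_{a\bar b}=-h_{a\bar b},\qquad \Delta h=-S .
\end{equation}
So by (H2) and the Schauder estimates, a curvature bound gives $C^{2,\alpha}$ control of $h$, and then of the metric. The facts we use about analytic sets can be found in \cite{Ch}.

\subsection{Limits with vanishing energy}

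Let $r_x$ be the largest $r\leq1$ such that $|\Riem|\leq r^{-2}$ on $B(x,r)$. This is a positive $1$-Lipschitz function of $x$. If $r_x<1$ then $|\Riem|\geq r_x^{-2}$ somewhere in $\oB(x,r_x)$. Define
$$\delta(M)=\inf\Big\{s^{-2}\int_{B(x,s)}|\Riem|^2\ :\ x\in M,\ 4r_x\leq s\leq1\Big\}.$$
If there are any such pairs $(x,s)$, the infimum is attained and is positive. Theorem 3 follows from a lower bound on $\delta(M)$ in terms of $A$. So we suppose, for the rest of this section, that {\it $M_i$ is a sequence satisfying {\rm (H1)--(H4)} with $\delta_i=\delta(M_i)\to0$}.

Choose base points in $M_i$ and scales $\rho_i\leq1$, and divide lengths by $\rho_i$. Conditions (H2)--(H4) persist. In the rescaled metric put
$$\ell_i(x)=r_x/\rho_i,\qquad \mu_i=\delta_i^{-1}|\Riem|^2\,d\Vol .$$
By the definition of $\delta_i$,
\begin{equation}\label{lower}
\mu_i(B(x,s))\geq s^2\quad\mbox{whenever}\quad 4\ell_i(x)\leq s\leq\rho_i^{-1}.
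\end{equation}
Suppose that $\ell_i$ is bounded at the base points. By (H3) a subsequence has a pointed Gromov--Hausdorff limit $(X,d)$, with $\ell_i\to\ell$. Put $\Sigma=\{\ell=0\}$ and $\cR=X\setminus\Sigma$. The metrics and complex structures converge in $C^{2,\alpha}$ on compact subsets of $\cR$, and we use this convergence to regard such subsets as lying in $M_i$.

Let $U\subset X$ be an open set on which the $\mu_i$ are locally uniformly bounded. Passing to a subsequence, they converge to a Radon measure $\mu$ on $U$. We call $(X,U)$, with all these data, a {\it limit}. It is {\it entire} if $U=X$ and $\rho_i\to0$. (The use of such limiting measures is familiar from the theory of harmonic maps \cite{Li}.)

A limit has the following properties.
\begin{itemize}
\item[(a)] $\cR\cap U$ is flat, since $\delta_i\to0$. Hence a limit in $U$ of points where $|\Riem|$ is bounded away from zero lies in $\Sigma$. In particular, in an entire limit $\oB(x,\ell(x))$ meets $\Sigma$ for every $x$.
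\item[(b)] By (\ref{lower}), the part of $\{\ell_i\leq s\}$ near a compact subset of $U$ is covered by $O(s^{-2})$ balls of radius $8s$. So it has volume $O(s^4)$, uniformly in $i$. It follows that $\cR$ is dense in $U$ and that (H3) holds for the volume of $\cR$ in balls contained in $U$. Also there are cut-off functions $\chi_s$, equal to $0$ where $\ell\leq s$ and to $1$ where $\ell\geq2s$, with $\int|\nabla\chi_s|^2=O(s^2)$ on compact subsets of $U$.
\item[(c)] For $y\in\Sigma\cap U$ and small $s$ we have $\mu(\oB(y,s))\geq s^2$. So $\cH^2\leq C\mu$ on $\Sigma\cap U$, for an absolute constant $C$.
\end{itemize}

\begin{prop}
There is a constant $\Lambda=\Lambda(A)$ with the following property. For each $p\in U$ there are a ball $B\subset\bC^3$ centred at $0$, a finite group $\Gamma\subset U(3)$ and a $\Gamma$-invariant $1$-Lipschitz map $q:B\to X$ with $q(0)=p$, such that $q$ is a holomorphic local isometry over $\cR$ and induces a $\Lambda$-bi-Lipschitz homeomorphism from $B/\Gamma$ to a neighbourhood of $p$. For an entire limit there is such a homeomorphism from $\bC^3/\Gamma$ to all of $X$, and $|\Gamma|\leq C(A)$.
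\end{prop}

To prove this, let $d_\cR$ be the length metric of $\cR$. Take $x_0\in\cR$ near $p$ and put $f=\min(1,d_\cR(x_0,\cdot))$. Apply (H4) to $\chi_sf$ on $M_i$, let $i\to\infty$ and then let $s\to0$. We find that the mean oscillation of $f$ on any small ball of radius $t$ near $p$ is at most $C(A)t$. Summing over dyadic balls about two points of $\cR$ gives
\begin{equation}\label{qc}
d\leq d_\cR\leq\Lambda d\quad\mbox{on $\cR$ near $p$.}
\end{equation}

Next we construct a developing map. Fix a small $\rho$. For a unitary frame $e$ at a point of $\cR\cap B(p,\rho)$, let $\Omega_e\subset B_\rho\subset\bC^3$ be the star-shaped open set on which the exponential map $\exp_e$ of $\cR$ is defined. By flatness $\exp_e$ is a holomorphic local isometry. For fixed $\xi$, parallel transport of $e$ along the geodesic to $\exp_e(\xi)$ is an injective measure-preserving map of the frame bundle, where it is defined.

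Fix $v,w\in B_\rho$, and suppose that the solid triangle with vertices $0,v,w$ is not contained in $\Omega_e$. Then for each small $s$ some radial geodesic in the triangle first comes to distance $s$ from $\Sigma$, at a point $\xi$ say. The $s$-neighbourhood of the segment $[0,\xi]$ develops into $\cR$. So every point within $s/2$ of $\xi$ lies in $\Omega_e$ and is mapped to within $2s$ of $\Sigma$. The triangle has an $s/2$-net with $O(s^{-2})$ points. By (b), the frames in question which are based further than $s$ from $\Sigma$ have measure $O(s^{-2}s^4)$. Letting $s\to0$, we see that the frames in question form a null set.

By Fubini's theorem we can therefore choose $e$, based as near to $p$ as we like, so that $[v,w]\subset\Omega_e$ for almost all pairs $(v,w)$. Then $\exp_e$ extends to a $1$-Lipschitz map $q:B_\rho\to X$ which takes almost every segment to a geodesic in $\cR$ of the same length. It follows that $q$ is a holomorphic local isometry on all of $q^{-1}(\cR)$. Any path in $\cR$ from $q(v)$ of length less than $\rho-|v|$ lifts to a path from $v$. By (\ref{qc}) and the density of $\cR$,
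$$q(\oB(v,t))\supset B(q(v),t/\Lambda)\quad\mbox{when }|v|+t<\rho .$$
In particular $q$ is open and $p=q(v_0)$ for some $v_0$ with $|v_0|<\rho/10$.

Suppose that $q(v)=q(v')\in\cR$. There is a holomorphic isometry $\gamma$ of $\bC^3$ with $\gamma v=v'$ and $q\gamma=q$ near $v$. The maps $q$ and $q\gamma$ take almost every segment starting near $v$ to geodesics in $\cR$ with the same initial data. So $q\gamma=q$ on all of $B_\rho\cap\gamma^{-1}B_\rho$. Let $\cG$ be the set of holomorphic isometries with this last property and with $|\gamma0|\leq\rho/2$. It is compact, and it is discrete because $q$ is locally injective over $\cR$. Thus $\cG$ is finite.

The elements of $\cG$ fixing $v_0$ form a group $\Gamma$, and close to $v_0$ the fibres of $q$ over $\cR$ are exactly the orbits of $\Gamma$. Lifting paths and using (\ref{qc}), we see that near $v_0$ the induced map on the quotient is $\Lambda$-bi-Lipschitz. Now move the origin to $v_0$.

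For an entire limit (H3) and (H4) are available at all scales. Then (\ref{qc}) holds globally and the same argument applies with $\rho=\infty$, giving $X=\bC^3/\Gamma$ for a discrete group $\Gamma$. The lower volume bound for large balls gives $|\Gamma|\leq C(A)$. This proves Proposition 1.

\medskip

We call the maps $q$ {\it charts}. They make $U$ a complex orbifold. The following result is the only place where (H1) is used.

\begin{prop}
In every limit, $\Sigma\cap U$ is a complex curve. That is, for every chart $q$ the set $q^{-1}(\Sigma)$ is empty or analytic of pure dimension one.
\end{prop}

We postpone the proof to 2.3 and first show how it leads to a contradiction.

\subsection{The main argument}

\begin{prop}
In every limit, $\Sigma\cap U$ is empty.
\end{prop}

This implies Theorem 3. Indeed, let $(x_i,s_i)$ attain $\delta_i$, and take base points $x_i$ and scales $\rho_i=s_i$. Then $\mu_i(B(x_i,1))=1$, so we get a limit with $U$ the open unit ball. There are points within $1/4$ of $x_i$ where $|\Riem|\geq16$, so $\Sigma\cap U$ is not empty by (a).

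Suppose then that Proposition 3 is false. The idea is to project a piece of $\Sigma$ to the plane, choosing the piece so that its energy per unit projected area is nearly the least possible. At smaller scales there is then too little energy for the projection to have two sheets, and this prevents holes from opening in its image.

\medskip
{\it Step 1. The least density.}
Call a map $F$ to $\bR^2$ {\it admissible} if both its components are $1$-Lipschitz. Admissible maps extend from subsets, by McShane's theorem. Write $|\cdot|$ for Lebesgue measure in the plane and set
$$m=\inf\ \frac{\mu(G)}{|F(G)|}.$$
The infimum runs over all limits $(X,U)$ of our sequence, all admissible $F$ on $X$ and all compact $G\subset\Sigma\cap U$ with $|F(G)|>0$. By (c) we have $m>0$. By Propositions 1 and 2, outside a discrete set $\Sigma\cap U$ is locally the bi-Lipschitz image of a smooth disc in a chart. Since $\Sigma\cap U$ is non-empty for some limit, $m$ is finite.

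For a limit and an admissible $F$, let $N(w)$ be the number of points of $\Sigma\cap U\cap F^{-1}(w)$. Applying the definition of $m$ to the pieces of finer and finer partitions of $\Sigma\cap U$ gives
\begin{equation}\label{count}
F_*\mu\geq m\,N(w)\,dw .
\end{equation}

Choose a limit, $F$ and $G$ with $\mu(G)<1.1\,m|F(G)|$. Let $\theta$ be the density of $\mu$ with respect to the area on $\Sigma$ given by the charts, and let $J$ be the absolute value of the Jacobian of $F|_\Sigma$. By the area formula $\theta<1.1\,mJ$ on a set of positive area. In this set choose a smooth point $y$ of $\Sigma$ which is a Lebesgue point of $\theta$, where $F|_\Sigma$ is differentiable, and where the singular part of $\mu$ has zero two-dimensional density. The derivative of $F|_\Sigma$ at $y$ is invertible.

Take $b$ large and then $t$ small. Let $D$ be the disc of radius $t$ about $F(y)$ and let $V=\oB(y,2bt)$. Then
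\begin{equation}\label{piece}
\oD\subset F(\Sigma\cap V),\quad \Sigma\cap V\cap F^{-1}(\oD)\subset B(y,bt),\quad
\mu(V\cap F^{-1}(\oD))<1.1\,m|D| .
\end{equation}
The first two statements follow from the invertibility of the derivative, using a winding number for the first. The third holds because its left hand side is $(\theta(y)/J(y)+o(1))|D|$ as $t\to0$.

Choose $y_i\to y$ and admissible maps $F_i$ on the rescaled $M_i$ converging to $F$. Put $V_i=\oB(y_i,2bt)$, and let $\nu_i$ be the push-forward by $F_i$ of the restriction of $\mu_i$ to $V_i\cap F_i^{-1}(\oD)$. For large $i$ its mass is less than $1.1\,m|D|$.

\medskip
{\it Step 2. A fibre with little energy at every scale.}
Let $D'\subset D$ be the concentric disc with $1.2|D'|=1.1|D|$. The function
$$w\mapsto\int\log|w-w'|\,d\nu_i(w')-1.2\,m\int_{D'}\log|w-w'|\,dw'$$
is upper semicontinuous, tends to $-\infty$ at infinity and is subharmonic outside $\overline{D'}$. So it has a global maximum at a point $w_i\in\overline{D'}$. Comparing the value at $w_i$ with the mean over a circle of radius $T$ about $w_i$, we get
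\begin{equation}\label{jensen}
\int\log^+\frac{T}{|w-w_i|}\,d\nu_i(w)\leq1.2\,m\int_{\bR^2}\log^+\frac{T}{|w|}\,dw\qquad\mbox{for all }T>0 .
\end{equation}
In particular the disc of radius $T$ about $w_i$ has $\nu_i$-measure at most $CmT^2$.

\medskip
{\it Step 3. A scale at which a hole appears.}
Define
$$a_i(\rho)=\rho^{-1}\max_{|w-w_i|\leq\rho}\ \min_{x\in V_i}\big(|F_i(x)-w|+\ell_i(x)\big).$$
This is continuous in $\rho$. For fixed small $\rho$ it tends to $0$ as $i\to\infty$, by the first part of (\ref{piece}). For fixed $i$ it tends to infinity as $\rho\to0$, because $\ell_i$ has a positive minimum on the smooth manifold $M_i$. So for each $\epsilon\in(0,1/2)$ there are $\rho_i'\to0$ with $a_i(\rho_i')=\epsilon$ for large $i$. Divide lengths by the further factor $\rho_i'$, rescale $\ell_i$ and $\mu_i$ accordingly, and replace $F_i$ by the admissible map $(F_i-w_i)/\rho_i'$.

In the new scale let
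$$Y_i=\{x\in V_i:\ |F_i(x)|\leq3,\ \ell_i(x)\leq1\}.$$
Fix $T$. By the second part of (\ref{piece}), for large $i$ every ball $B(x,T)$ with $x\in Y_i$ lies in the region used to define $\nu_i$. Hence
\begin{equation}\label{growth}
\mu_i(B(x,T))\leq Cm(T+3)^2 .
\end{equation}
The same bound holds for the union of these balls. Together with (\ref{lower}), this shows that a maximal $8$-separated subset of $Y_i$ has at most $N_0$ points, where $N_0$ depends only on $m$.

We use these points as base points. Pass to a subsequence along which their mutual distances converge or tend to infinity, and take one pointed limit for each group of points at bounded distance. By (\ref{growth}) these limits are entire. Let $X_\epsilon$ be their disjoint union. It carries a curve $\Sigma_\epsilon$, a measure $\mu$ and an admissible map $F$.

Write $D_T$ for the disc of radius $T$ about the origin. Every point of $\Sigma_\epsilon\cap F^{-1}(\oD_2)$ is a limit of points of $Y_i$, so it lies within distance $8$ of a base point. Thus $F|_{\Sigma_\epsilon}$ is proper over $D_2$. The equation $a_i(\rho_i')=\epsilon$ and property (a) give:
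\begin{equation}\label{hole}
F(\Sigma_\epsilon)\mbox{ omits a point of }\oD_1,\mbox{ but comes within }2\epsilon\mbox{ of every point of }\oD_1 .
\end{equation}

The normalisation of $\Sigma_\epsilon$ is an oriented surface without boundary, and $F$ gives a locally Lipschitz map on it which is proper over $D_2$. Its degree there is zero, by (\ref{hole}). For almost all $w$ the degree is a sum of $N(w)$ signs. So $N(w)\neq1$ almost everywhere in $D_2$.

Let $\beta$ be the probability measure on $D_1$ proportional to $\log(1/|w|)\,dw$. Passing to the limit in (\ref{jensen}) and using (\ref{count}) on each component, we get $\int N\,d\beta\leq1.2$. Therefore
\begin{equation}\label{gap}
\beta(F(\Sigma_\epsilon))\leq0.6 .
\end{equation}

\medskip
{\it Step 4. Conclusion.}
We show that (\ref{hole}) and (\ref{gap}) are incompatible along a sequence $\epsilon_j\to0$. We may suppose that the number of base points is independent of $j$. For the $k$-th base point take the global chart $q:\bC^3\to X_{\epsilon_j}$ of Proposition 1, translated so that $q(0)$ is that point. Put
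$$C_j^k=q^{-1}(\Sigma_{\epsilon_j}),\qquad f_j^k=F\circ q .$$
The areas of the curves $C_j^k$ are locally bounded independently of $j$, by (c), (\ref{growth}) and the bounds on $\Lambda$ and $|\Gamma|$. By Bishop's compactness theorem we may suppose that $C_j^k$ converges, locally in the Hausdorff sense, to a complex curve $C^k\subset\bC^3$ (possibly empty). We may also suppose that $f_j^k\to f^k$ locally uniformly. The points used in (\ref{hole}) have preimages in the closed ball of radius $8\Lambda$, so the sets $f^k(C^k)$ together cover $\oD_1$.

By the area formula, almost every $w\in D_1$ equals $f^k(z)$ for some $k$ and some smooth point $z\in C^k$ at which $f^k|_{C^k}$ has an invertible derivative. Choose a small coordinate polydisc about $z$ in which $C^k$ is the first axis, such that $f^k-w$ has winding number $\pm1$ on the boundary circle of this axis. For large $j$, the projection ${\rm pr}$ to the axis exhibits the part of $C_j^k$ in the polydisc as a branched cover of some degree $d\geq1$. On this cover $f_j^k$ is uniformly close to $f^k\circ{\rm pr}$. So $f_j^k$ has degree $\pm d$ about $w$, and $w\in F(\Sigma_{\epsilon_j})$ for all large $j$.

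Fatou's lemma now gives $\beta(F(\Sigma_{\epsilon_j}))\to1$, contradicting (\ref{gap}). This proves Proposition 3.

\subsection{The singular set is a complex curve}

Here we prove Proposition 2. After multiplying the rescaled metrics by factors in $[1,2]$, we may suppose that $\omega_i$ is the curvature form of an ample Hermitian line bundle $L_i$, a power of the original one.

Let $p\in\Sigma\cap U$ be a point whose group $\Gamma$ is trivial. Call $p$ a {\it peak point} if there is a holomorphic function $f$ near $p$ with $f(p)=0$ and $\re f<0$ at all other nearby points of $\Sigma$.

\begin{lem}
There are no peak points.
\end{lem}

Suppose that $p$ is one, and let $p_i\to p$. We will construct holomorphic coordinates on a ball of fixed radius about $p_i$. Identify a neighbourhood of $p$ with a ball $B\subset\bC^3$, with $p=0$ and limiting form $\omega_0=\dbd|z|^2$. By (c), $\Sigma\cap B$ has finite $\cH^2$ measure.

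\medskip
{\it Step 1. Coordinates on the regular part.}
We use peak sections, as in Donaldson and Sun \cite{DS}, but for the adjoint bundles $K_{M_i}\otimes L_i^k$. For these H\"ormander's estimate holds with constant $C/k$, whatever the Ricci curvature.

After passing to a subsequence, the $L_i$ with their connections converge on compact subsets of $B\setminus\Sigma$. This set is simply connected, so the limit is the trivial bundle with metric $e^{-|z|^2}$. Let $\chi$ be a cut-off function on $B$ equal to $1$ near $0$, and write $z_0=1$. For $a=0,\dots,3$, regard
$$\chi\,\chi_s\,z_a\,dz_1\wedge dz_2\wedge dz_3$$
as a section of $K_{M_i}\otimes L_i^k$ and project it to a holomorphic section $\sigma_a^i$. Let $i\to\infty$, with $s\to0$ sufficiently slowly. A subsequence of the $\sigma_a^i$ converges on $B\setminus\Sigma$ to $(\chi z_a+e_a)\,dz_1\wedge dz_2\wedge dz_3$, where by (b)
$$\int_B|e_a|^2e^{-k|z|^2}\leq Ce^{-ck}$$
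with $C,c>0$ independent of $k$. Near $0$ the function $e_a$ is holomorphic off $\Sigma$, and it extends across $\Sigma$ since $\cH^4(\Sigma)=0$. Its $1$-jet at $0$ therefore tends to zero as $k\to\infty$.

Fix a large $k\geq5$. Then the maps
$$\zeta_i=(\sigma_1^i/\sigma_0^i,\ \sigma_2^i/\sigma_0^i,\ \sigma_3^i/\sigma_0^i)$$
converge in $C^1_{\rm loc}$, off $\Sigma$, to a holomorphic coordinate system $\zeta$ near $p$. Subtracting a constant, we may suppose $\zeta(p)=0$. From now on we identify a neighbourhood of $p$ with its image under $\zeta$.

By Mori's cone theorem $K_{M_i}\otimes L_i^k$ is ample for $k\geq5$ (\cite{La}, Section 1.5). So $M_i^0=\{\sigma_0^i\neq0\}$ is an affine variety, and $\zeta_i$ is holomorphic on it.

\medskip
{\it Step 2. Extending the inverse map.}
On any given compact subset of the complement of $\Sigma$ near $p$, and for large $i$, the map $\zeta_i$ has a holomorphic right inverse $\psi_i$ with values in $M_i^0$. These inverses converge to the identity.

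Since $\cH^4(\Sigma)=0$, some complex line through $0$ meets $\Sigma$ only at $0$, and almost all lines parallel to it miss $\Sigma$. So there is a Hartogs figure whose closure misses $\Sigma$ and whose envelope is a polydisc $P$ about $0$. Embed $M_i^0$ as a closed subvariety of some $\bC^N$. By Hartogs' theorem $\psi_i$ extends from the figure to a holomorphic map
$$\Psi_i:P\to M_i^0 .$$
The identity $\zeta_i\circ\Psi_i={\rm id}$ persists, so $\Psi_i$ is an open embedding. As $P\setminus\Sigma$ is connected, $\Psi_i=\psi_i$ on any given compact subset of $P\setminus\Sigma$ when $i$ is large.

\medskip
{\it Step 3. The image contains a metric ball.}
So far we have no metric control of $\Psi_i$ near $\Sigma$. This is where the peak function is needed.

Fix a coordinate ball $\oB_a\subset P$ on which $f$ has the stated properties, and multiply $f$ by a positive constant so that $\re f\leq-4$ on $\Sigma\cap\partial B_a$. Choose $t<a$ and then $\eta>0$ so small that the plurisubharmonic function
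$$v=\re f+\eta\log(|\zeta|/a)$$
satisfies $v>-1$ on $\partial B_t$. Since $v(0)=-\infty$, we can choose $\tau>0$ so that the metric ball $\oB(p,2\tau)\subset X$ lies in $B_t\cap\{v<-3\}$.

Define a function on $B(p_i,\tau)\subset M_i$ by
$$u_i=\max(v\circ\zeta_i+2,\,0)\ \mbox{ on }\Psi_i(B_a),\qquad u_i=0\ \mbox{ elsewhere.}$$
The compact set $\partial B_a\cap\{v\geq-3\}$ misses both $\Sigma$ and $\oB(p,2\tau)$. So for large $i$ its image under $\Psi_i$ misses $B(p_i,\tau)$. It follows that $u_i$ vanishes near every boundary point of $\Psi_i(B_a)$ in $B(p_i,\tau)$. Thus $u_i$ is continuous and plurisubharmonic on the whole ball.

The $u_i$ are uniformly bounded. For each $s>0$ and large $i$ they vanish where $\ell_i\geq s$, since $\zeta_i$ is close to $\zeta$ there. By (b) we have $\int u_i^2\to0$. The mean value inequality gives $u_i<1$ on $B(p_i,\tau/2)$ for large $i$, so this ball misses $\Psi_i(\partial B_t)$. The ball is connected and it meets $\Psi_i(B_t)$. Hence
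$$B(p_i,\tau/2)\subset\Psi_i(B_t).$$

So $\zeta_i$ is a uniformly bounded, injective holomorphic map on $B(p_i,\tau/2)$. At a fixed point of $\cR$ close to $p$, the function $\log\det(g_{a\bar b})$ in these coordinates converges as $i\to\infty$. Lemma 3 below now bounds the curvature on a ball of fixed radius about $p_i$. This contradicts $p\in\Sigma$ and proves Lemma 1.

\begin{lem}
The set $\Sigma\cap U$ has no isolated points.
\end{lem}

An isolated point with trivial group would be a peak point. So suppose that $\Gamma$ is non-trivial; it then acts freely away from $0$. We follow the argument of Chen and Donaldson \cite{CD2}, which develops an idea of Tian \cite{T}.

Theorem 3 of \cite{CD2} says, in this case, that an integrable complex structure on the quotient by $\Gamma$ of a spherical shell in $\bC^3$, if $C^{1,\alpha}$-close to the standard one, is made standard on a smaller shell by a diffeomorphism $C^{2,\alpha}$-close to the inclusion. Fix a small ball $B$ in the chart with $\int_B\omega_0^3<1$. We obtain $\Gamma$-invariant holomorphic immersions $\iota_i$ of a shell about $\partial B$ into $M_i$, with $\iota_i^*\omega_i\to\omega_0$. Write $\iota_i^*\omega_i=d\vartheta_i$ on the sphere $\partial B$. The number
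$$I_i=\int_{\partial B}\vartheta_i\wedge(d\vartheta_i)^2$$
does not depend on the choice of $\vartheta_i$, and it converges to $\int_B\omega_0^3$.

Since $M_i$ is projective, $\iota_i$ extends meromorphically over $B$, with finitely many points of indeterminacy. There is at least one. Otherwise the Jacobian, having no zeros near $\partial B$, would have none in $B$, whereas a $\Gamma$-invariant map is not injective near $0$.

Resolve the indeterminacy by blow-ups over these points, to get $j:\tilde B\to M_i$. Then $j^*L_i$ has a meromorphic section $\sigma$ with divisor $-H$, where $H$ is an integral exceptional divisor. Choose $k$ with $L_i^k$ very ample. The pull-backs of its sections, divided by $\sigma^k$, are holomorphic functions on $B$. They generate an ideal whose zero set is the indeterminacy set and whose pull-back is ${\cal O}(-kH)$. The total multiplicity of this ideal is $k^3H\cdot(j^*L_i)^2$, so the integer $H\cdot(j^*L_i)^2$ is positive. The Poincar\'e--Lelong formula reads
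$$-\dbd\log|\sigma|^2=j^*\omega_i+2\pi[H],$$
and Stokes' theorem gives
$$I_i=\int_{\tilde B}j^*\omega_i^3+2\pi\int_Hj^*\omega_i^2\geq(2\pi)^3 .$$
This contradiction proves Lemma 2.

\medskip

We can now prove Proposition 2. Work in a chart $q:B\to X$. Let $O\subset q^{-1}(\Sigma)$ be the union of the fixed subspaces of the non-trivial elements of $\Gamma$. By (c) they have dimension at most one. Put $\Sigma'=q^{-1}(\Sigma)\setminus O$.

We claim that $\Sigma'$ obeys the local maximum principle: if $W$ is open and relatively compact in $B\setminus O$ and $\varphi$ is holomorphic near $\Sigma'\cap\overline W$, then the maximum of $|\varphi|$ on that set is attained on $\partial W$. If not, then for small $\eta>0$ the strictly plurisubharmonic function $|\varphi|^2+\eta|z|^2$ has a local maximum on $\Sigma'$ at an interior point $z'$. Its Taylor expansion there is a constant, plus $\re f$ for a holomorphic quadratic $f$ with $f(z')=0$, plus a positive definite Hermitian form in $z-z'$, plus $o(|z-z'|^2)$. So $q(z')$ is a peak point, contrary to Lemma 1.

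Since $\cH^3(\Sigma')=0$, near any point of $\Sigma'$ there is a linear coordinate which maps a neighbourhood in $\Sigma'$ properly to a disc (Shiffman's lemma). Call it $z_1$. This map is onto, by the maximum principle applied to the functions $1/(z_1-c)$. Almost all its fibres are finite, since $\cH^2(\Sigma')$ is locally finite. The polynomials therefore form a maximum modulus algebra on this neighbourhood, with at most $n_0$ points in the fibres over a set of positive area, for some $n_0$.

In this situation the theorem of Bishop and Aupetit--Wermer (\cite{AW}, Theorem 11.8) says that all fibres have at most $n_0$ points, and that over the complement of a discrete subset of the disc the neighbourhood is a Riemann surface on which the polynomials are holomorphic. By the Remmert--Stein theorem, $\Sigma'$ is a complex curve in $B\setminus O$. It has finite area near $O$, so its closure is analytic in $B$ by Bishop's extension theorem. Thus $q^{-1}(\Sigma)=\overline{\Sigma'}\cup O$ is analytic of dimension at most one. It has no isolated points, by Lemma 2, and this proves Proposition 2.

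\subsection{Estimates in holomorphic coordinates}

It remains to prove the regularity statement used in Lemma 1.

\begin{lem}
Assume {\rm (H2)--(H4)}. Let $\tau\leq1$ and let $\zeta:B(x,\tau)\to\bC^3$ be injective and holomorphic, with $|\zeta|\leq K$. Suppose that the function $h=\log\det(g_{a\bar b})$, in these coordinates, has $|h|\leq K$ at some point of $B(x,\tau/8)$. Then $|\Riem|\leq C$ on $B(x,c)$, where $c,C>0$ depend only on $A,\tau,K$.
\end{lem}

We shrink the ball at each stage without comment. The integral of $e^{-h}$ is a fixed multiple of the Euclidean volume of the image of $\zeta$, and $\Delta e^{-h}\geq-Ae^{-h}$ by (\ref{h}). So $h\geq-C$, by the mean value inequality. The Harnack inequality for $h+C$ then gives $|h|\leq C$. Caccioppoli's inequality bounds $\partial h$ and $\partial\zeta$ in $L^2$.

Next we use a cancellation found by Chen and Cheng \cite{CC}. In a unitary frame, Bochner's formula and (\ref{h}) give
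$$\Delta|\partial h|^2=|h_{ab}|^2+|h_{a\bar b}|^2-h_{a\bar b}h_{\bar a}h_b-2\re(S_ah_{\bar a}).$$
Also
$$\re\big(h_{\bar a}\,\partial_a|\partial h|^2\big)=\re(h_{ab}h_{\bar a}h_{\bar b})+h_{a\bar b}h_{\bar a}h_b .$$
So the function $Q=e^{h/2}|\partial h|^2$ satisfies
$$e^{-h/2}\Delta Q=\big|h_{ab}+\tfrac12h_ah_b\big|^2+|h_{a\bar b}|^2-\tfrac12S|\partial h|^2-2\re(S_ah_{\bar a}).$$
Hence $\Delta Q\geq-C(Q+1)$, and the mean value inequality gives $|\partial h|\leq C$.

Let $\varphi$ be a component of $\zeta$ and put $T=|\partial\varphi|^2$. Then
$$\Delta T=|\varphi_{ab}|^2-h_{a\bar b}\,\overline{\varphi_a}\,\varphi_b .$$
Multiply by $\chi^2T^k$, where $\chi$ is a cut-off function and $k\geq1$, and integrate. In the last term integrate by parts once, to take a derivative off $h$. Since $\partial h$ is bounded, this term is at most
$$C\int\left(\chi|\nabla\chi|T^{k+1}+k\chi^2T^k|\nabla T|+\chi^2T^{k+1/2}|\varphi_{ab}|\right)$$
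in absolute value. We absorb the derivative terms into $\int\chi^2T^k|\varphi_{ab}|^2$ and $k\int\chi^2T^{k-1}|\nabla T|^2$, and obtain
$$\int\big|\nabla(\chi T^{(k+1)/2})\big|^2\leq Ck^2\int(\chi^2+|\nabla\chi|^2)\,T^{k+1}.$$
Moser iteration, with the usual interpolation down to $L^1$, gives $T\leq C$.

This bounds the metric below by a multiple of the Euclidean metric in the coordinates $\zeta$. Since $h$ is bounded, the two metrics are uniformly equivalent. So the image of $\zeta$ contains a Euclidean ball of definite size about $\zeta(x)$, and $h$ is uniformly Lipschitz there. On a smaller ball we have a bounded potential $u$, with bounded Euclidean Laplacian, solving $\det(u_{a\bar b})=e^h$. Y.~Wang's theorem (\cite{W}, Theorem 1.1) gives an interior $C^{2,\alpha}$ bound for such solutions when the right hand side is H\"older continuous and bounded below. The Schauder estimates for $\Delta h=-S$ and for the differentiated Monge--Amp\`ere equation then bound $u$ in $C^{4,\alpha}$. This proves Lemma 3 and completes the proof of Theorem 3.

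\section{Proofs of Theorems 1 and 2}

We begin with Theorem 1. Section 2 shows that $\delta(M)\geq\delta$ for some $\delta=\delta(A)>0$. If $x\in Z_r$ then $r_x\leq r$, so
$$\int_{B(x,4r)}|\Riem|^2\geq16\,\delta r^2 .$$
Take a maximal $8r$-separated subset of $Z_r$. The $4r$-balls about its points are disjoint, so it has at most $E(M)/(16\delta r^2)$ points. The $8r$-balls cover $Z_r$ and each has volume at most $A(8r)^6$. This gives Theorem 1.

\medskip

For Theorem 2 we scale so that $D=\pi$. Then $0\leq\Ric\leq2n-1$ by Myers' theorem, and unit balls have volume at least $\kappa$. A ball $B(x,s)$ is called {\it $(k,\epsilon)$-symmetric} if it is within Gromov--Hausdorff distance $\epsilon s$ of the $s$-ball about a vertex in a cone $\bR^k\times C(Y)$. Let ${\cal S}^k_{\epsilon,t}$ be the set of points $x$ such that no ball $B(x,s)$ with $t\leq s<1$ is $(k+1,\epsilon)$-symmetric. We use two results.
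\begin{itemize}
\item (Cheeger, Jiang and Naber \cite{CJN}.) $\Vol({\cal S}^k_{\epsilon,t})\leq C(n,\kappa,\epsilon)\,t^{2n-k}$.
\item (Jiang and Naber \cite{JN}, rescaled.) $\Vol\{x\in B(y,s):r_x\leq r\}\leq C(n,\kappa)\,s^{2n-4}r^4$ for $s\leq5$. Their estimate is for the harmonic radius, which controls $r_x$ for Einstein metrics.
\end{itemize}

\begin{lem}
There is an $\epsilon=\epsilon(n,\kappa)>0$ such that if $s\leq1$ and $B(x,s)$ is $(2n-5,\epsilon)$-symmetric, then either $r_x\geq\epsilon s$ or $\int_{B(x,s)}|\Riem|^2\geq\epsilon s^{2n-4}$.
\end{lem}

If not, rescaled counterexamples converge to the unit ball in a cone which splits off $\bR^{2n-5}$, and their energies tend to zero. The Euclidean factor of a tangent cone of a K\"ahler limit has even dimension (\cite{CCT}, Theorem 9.1), and the singular set has codimension at least four. So the cone is $\bC^{n-2}\times\bC^2/\Gamma$, with $\Gamma$ acting freely on $S^3$. By \cite{CCT}, Theorem 8.1, a non-trivial $\Gamma$ forces a positive lower bound on the energies. Hence the cone is Euclidean. Anderson's theorem \cite{An} then bounds $r_x/s$ below, which is a contradiction.

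Now put $t=2r/\epsilon$. If $t\geq1$ the theorem follows from the upper bound on $\Vol(M)$. Otherwise ${\cal S}^{2n-6}_{\epsilon,t}$ has volume at most $Cr^6$. Each point $x$ of $Z_r$ outside this set is the centre of a $(2n-5,\epsilon)$-symmetric ball of some radius $s\in[t,1)$. Since $r_x\leq r<\epsilon s$, this ball has energy at least $\epsilon s^{2n-4}$. By Vitali's lemma we can choose disjoint balls $B(x_a,s_a)$ of this kind so that the balls $B(x_a,5s_a)$ cover all such points. Then
$$\Vol\big(Z_r\setminus{\cal S}^{2n-6}_{\epsilon,t}\big)\leq Cr^4\sum_as_a^{2n-4}\leq C\epsilon^{-1}E(M)\,r^4 ,$$
and Theorem 2 follows.

\section{Discussion}
\begin{enumerate}
\item The exponent in Theorem 1 cannot be raised. To see this, take the product of ${\bf P}^1$ with K\"ahler-Einstein cubic surfaces degenerating to a nodal cubic. Nor can (H1) be omitted. The Ricci-flat metrics on a resolved torus quotient described in \cite{CD1}, Section 4, satisfy (H2)--(H4) uniformly, and as the exceptional divisors shrink $E(M)$ tends to zero while $\Vol(Z_r)\geq cr^6$. The same example shows that the second term in Theorem 2 is necessary.

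\item Consider a sequence of constant scalar curvature threefolds satisfying (H1)--(H4), with $E(M_i)$ bounded. This last condition is automatic in a fixed polarised deformation class. The covering in Section 3 shows that any Gromov--Hausdorff limit is a smooth K\"ahler manifold of constant scalar curvature outside a closed set of finite $\cH^2$ measure. For extremal metrics, (H2) asks for bounds on the scalar curvature and on the length of the extremal vector field.

\item Conditions (H3) and (H4) are stronger than the bound on the Sobolev constant suggested in \cite{CD1}, and we do not know whether that bound alone is enough. The Poincar\'e inequality enters in an essential way through (\ref{qc}). Without it, different parts of the limit might be glued together along $\Sigma$, and the degree argument would break down. It is also natural to ask whether (\ref{old}) holds under (H2)--(H4) for classes which are not integral. Our construction of holomorphic coordinates does not cover that case.

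\item In complex dimension $n>3$ the set $\Sigma$ could have real dimension $2n-4$. The maximum principle of 2.3 is then too weak to show that it is analytic, and we have not proved an analogue of Theorem 1.
\end{enumerate}

\end{document}
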